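# Periodic damping without resonance: optimal rates from the spectrum of the undamped period map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paunonen and Seifert described the long-time behaviour of $\dot z=(A_0-B(t)B(t)^*)z$, with $A_0$ skew-adjoint and $B$ of period $\tau$, under the resonance hypothesis $e^{\tau A_0}=I$. We remove this hypothesis. For every closed set $E\subset\mathbb T$ we find the optimal decay rate for systems with $\sigma(e^{\tau A_0})=E$, on a class of data determined by the undamped equation. We also determine exactly for which $E$ all solutions converge, and for which $E$ a dense set of solutions converges superpolynomially. For finite $E$, and for the string with switched damping, we characterise the data that give a prescribed polynomial rate, for a range of exponents.

## 1. Introduction

### Setting

Let $X\ne\{0\}$ and $V$ be complex Hilbert spaces. A *system* is an equation
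$$\dot z=(A_0-B(t)B(t)^*)z,\qquad z(0)=x,$$
where $A_0$ generates a unitary group $T_0(t)$ on $X$ and $B(t)\in\mathcal B(V,X)$ is periodic. We rescale the period to $1$. We assume only that $B$ and $B^*$ are strongly measurable and that $\beta=\int_0^1\|B(t)\|^2dt<\infty$.

Write $U(t)x$ for the mild solution, $T=U(1)$ for the monodromy operator, and $W=T_0(1)$. The observability Gramians of the undamped equation are
$$G_m=\int_0^mT_0(t)^*B(t)B(t)^*T_0(t)\,dt=\sum_{j<m}W^{-j}GW^j,\qquad G=G_1 .$$
The space $\operatorname{Ran}G_m^{1/2}$ consists of the vectors $\int_0^mT_0(-t)B(t)f(t)\,dt$ with $f\in L^2(0,m;V)$.

Let $Y=\bigcap_m\ker G_m$ and $Z=Y^\perp$, and let $P$ be the orthogonal projection onto $Y$. On $Y$ we have $U(t)=T_0(t)$. Hence
$$\operatorname{err}_x(t):=\|U(t)x-T_0(t)Px\|=\|U(t)(x-Px)\|$$
is non-increasing in $t$.

### Previous results

Paunonen and Seifert [PS, Theorem 3.7] assume $W=I$. They prove that $T$ is a Ritt operator and deduce the following.

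- $\operatorname{err}_x(t)\to0$ for all $x$.
- $\operatorname{err}_x(t)=o(t^{-\gamma})$ if $x-Px\in\operatorname{Ran}(I-T)^\gamma$.
- The convergence is superpolynomial for a dense set of $x$.

Their general result [PS, Theorem 2.1] assumes instead that $\sigma(T)\cap\mathbb T\subset\{1\}$, together with a resolvent bound for $T$. In both theorems the good data are described through the unknown operator $T$. They point out in [PS, Example 5.3] that this makes such data hard to identify even for a string with switched damping.

The related work I know of does not remove these restrictions.

- Ng and Seifert [NS] sharpen the passage from resolvent bounds to rates when $\sigma(T)\cap\mathbb T\subset\{1\}$. Bouabdillah and Le Merdy [BL] study Ritt-type operators with finite peripheral spectrum. Both start from hypotheses on $T$.
- Chill, Paunonen, Seifert, Stahn and Tomilov [CPSST] derive non-uniform rates from observability, for time-independent $B$.
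- The results of [LLTT] and [Kl] on time-dependent damping concern exact observability and decay that is uniform in the data.
- For cyclic projections onto subspaces $M_i$, Reich and Zalas [RZ] prove the rate $O(n^{-1/2})$ on $\sum M_i^\perp$. This is a discrete analogue of the case $E=\{1\}$ of Theorem A(a) below.

### New results

Let $E\subset\mathbb T$ be closed and non-empty, and let $J$ run over its complementary arcs. With $|\cdot|$ denoting length, put
$$\omega_E(t)=|E|+\sum_J\frac{|J|}{1+t|J|^2}.$$
For $L>1$ define
$$\Omega_L=\{z:\operatorname{dist}(z,\operatorname{co}E)<L(1-|z|)\},$$
where $\operatorname{co}E$ is the convex hull. This is a convex domain with $0\in\Omega_L\subset\mathbb D$, $\operatorname{co}E\subset\overline{\Omega_L}$ and $\overline{\Omega_L}\cap\mathbb T=E$. Let $\mu_L$ be its harmonic measure at $0$. We say that $E$ satisfies (H) if
$$\int_{\partial\Omega_L}\log\frac1{1-|z|}\,d\mu_L(z)<\infty\quad\text{for every }L>1. \tag{H}$$

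Section 4 shows that (H) implies $|E|=0$, and that (H) fails for some countable sets. It also shows that (H) holds for every Beurling–Carleson set, that is, whenever $|E|=0$ and $\sum|J|\log(1/|J|)<\infty$.

**Theorem A.** *Let $E\subset\mathbb T$ be closed and non-empty. Every system with $\sigma(W)=E$ has the following properties.*

*(a) $\|U(t)G_m^{1/2}\|^2\le C(\beta,m)\,\omega_E(t)$ for all $t\ge0$ and $m\ge1$.*

*(b) If $|E|=0$, then $\operatorname{err}_x(t)\to0$ for all $x\in X$.*

*(c) If $E$ satisfies* (H)*, there is a dense subspace of data $x$ with $\operatorname{err}_x(t)=O(t^{-k})$ for every $k$.*

*All three statements are sharp for every $E$. There is a system with $\sigma(W)=E$, $B$ constant and $\ker G=\{0\}$ such that:*

*(a′) $\|U(t)G^{1/2}\|^2\ge c\,\omega_E(t)$ for all $t\ge1$, with an absolute constant $c>0$.*

*(b′) If $|E|>0$, some solution does not tend to $0$.*

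*(c′) If* (H) *fails, all $x$ with $\|U(t)x\|=O(t^{-\gamma})$ for some $\gamma>0$ lie in one proper closed subspace.*

The setting of [PS] is $E=\{1\}$. Part (b) also follows from [SF, Proposition II.6.7] once $\sigma(T)\cap\mathbb T\subset E$ is known. The main new content is (a), (c) and their sharpness.

By (a), any weak observability inequality $\|F^*x\|^2\le\langle G_mx,x\rangle$ gives $\|U(t)F\|^2\le C\omega_E(t)$. No regularity of $B$ in time is needed. The size of $\omega_E$ is easy to read off.

- If $E$ is finite, then $\omega_E(t)\asymp1/t$ as $t\to\infty$.
- If $E$ is infinite, then $\limsup t^{1/2}\omega_E(t)\ge1/2$. When $|E|=0$, take $t=|J|^{-2}$.
- $\omega_E(t)$ is at most the length of the $t^{-1/2}$-neighbourhood of $E$. So $\omega_E(t)=O(t^{-(1-s)/2})$ if $E$ has upper box dimension less than $s$.

The next theorem applies to an individual system, even when $E=\mathbb T$. For an operator $F$ let $s(F)=\|F^{-1}\|^{-1}$, with $s(F)=0$ if $F$ is not invertible. Put
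$$\kappa(\theta)=s(I+G-e^{-i\theta}W).$$
This function involves only the undamped equation.

**Theorem B.** *For every system, with $E=\sigma(W)$:*

*(a) The numerical range of $T$ lies in $\overline{\Omega_L}$ for $L=2(1+\beta)^2$.*

*(b) $s(e^{i\theta}-T)\asymp\kappa(\theta)\ge\operatorname{dist}(e^{i\theta},\operatorname{co}E)$, with constants depending only on $\beta$.*

*(c) For all integers $k,m\ge1$ and all $t\ge0$,*
$$\|U(t)G_m^{1/2}\|^2\le C(\beta,m,k)\int_0^{2\pi}\frac{d\theta}{(1+t\kappa(\theta))^{k}}.$$
*In particular, if $\kappa>0$ almost everywhere, then $\operatorname{err}_x(t)\to0$ for all $x$.*

Thus the hypotheses of [PS, Theorem 2.1] hold with exponent $\alpha$ if and only if $\kappa(\theta)\gtrsim|\theta|^\alpha$ on $[-\pi,\pi]$.

For finite $E$ we can characterise rates orbit by orbit. This is new even when $W=I$.

**Theorem C.** *Suppose $\sigma(W)$ has $m<\infty$ points, and let $0<\gamma<1/2$. Then*
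$$\operatorname{err}_x(t)=O(t^{-\gamma})\iff\|\mathbb 1_{(0,h]}(G_m)x\|=O(h^\gamma)\quad(h\to0).$$
*The equivalence fails in general for every $\gamma>1/2$, even when $W=I$.*

Finally, consider the switched string of [PS, Example 5.3]:
$$z_{tt}=z_{ss}-b(s,t)z_t,\qquad z(0,t)=z(1,t)=0 .$$
Here $0<\delta\le1/2$, and $b$ is the $2$-periodic extension in $t$ of the indicator function of
$$\big((1-\delta,1)\times(0,1)\big)\cup\big((0,\delta)\times(1,2)\big).$$
The data are $x=(u,v)\in H_0^1\times L^2$, with $\|x\|^2=\|u'\|_2^2+\|v\|_2^2$. We do not rescale time in this example.

**Theorem D.** *Put $w=u'+v+\frac1{1+2\delta}\int_\delta^{1-\delta}(u'+v)$. For $0<\gamma<1$,*
$$\operatorname{err}_x(t)=O(t^{-\gamma})\iff\int_{\delta-h}^{\delta}|w|^2+\int_{1-\delta}^{1-\delta+h}|w|^2=O(h^{2\gamma})\quad(h\to0).$$
*If $w$ is continuous at $\delta$ and $1-\delta$, for instance if $x\in D(A_0)$, then*
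$$\lim_{t\to\infty}t\,\operatorname{err}_x(t)^2=\tfrac12\big(|w(\delta)|^2+|w(1-\delta)|^2\big).$$

**Example: waves on spheres.** Consider $z_{tt}-\Delta z+bz_t=0$ on $S^d$, $d\ge2$, in the energy space $(H^1/\mathbb C)\times L^2$. Let $b\ge0$ be bounded, measurable and $2\pi$-periodic in time.

Here $E$ is the closure of $\{e^{\pm2\pi i\sqrt{k(k+d-1)}}:k\ge0\}$. It is infinite, so no multiple of the period is resonant. Apart from finitely many, its gaps form two sequences with lengths $\asymp k^{-2}$. So $E$ is a Beurling–Carleson set and $\omega_E(t)\asymp t^{-1/4}$.

Hence, for every such $b$, all solutions converge to undamped ones, and a dense set does so superpolynomially. The energy is $O(t^{-1/4})$ for data in $\operatorname{Ran}G_m^{1/2}$. If $b\ge c>0$ on $\mathcal O\times(0,\varepsilon)$ with $\mathcal O$ open, these include all finite-energy data compactly supported in $\mathcal O$. To see this, cut off the free solution in time and use finite propagation speed.

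## 2. The monodromy operator: proof of Theorem B

In this section, implied constants depend only on $\beta$, $m$ and $k$. Put $c_0=(1+\beta)^{-2}$.

**Lemma 1.** *We have $T=WS$, where, for some $M$ with $\|M\|\le1$,*
$$S=I-G^{1/2}MG^{1/2},\qquad I-S^*S\ge c_0G,\qquad I-SS^*\ge c_0G. \tag{1}$$
*The operator $S'=(I+G)^{-1}$ also satisfies* (1)*, with $M'=(I+G)^{-1}$.*

*Proof.* The comparison of $\Phi$ and $\Psi$ below is [PS, Lemma 3.3]; we include a short proof.

Let $C(t)=B(t)^*T_0(t)$ and $S(t)=T_0(-t)U(t)$. Then $\frac d{dt}S(t)x=-C(t)^*C(t)S(t)x$. Put $S=S(1)$, and define $\Phi,\Psi:X\to L^2(0,1;V)$ by $\Phi x=C(\cdot)x$ and $\Psi x=C(\cdot)S(\cdot)x$. Integration gives
$$G=\Phi^*\Phi,\qquad I-S=\Phi^*\Psi,\qquad I-S^*S=2\Psi^*\Psi .$$

Since $\|x-S(t)x\|\le\beta^{1/2}\|\Psi x\|$ for $0\le t\le1$, we have $\|\Phi x\|\le(1+\beta)\|\Psi x\|$. This gives $I-S^*S\ge c_0G$. Also
$$\|\Psi x\|^2=\tfrac12(\|x\|^2-\|Sx\|^2)\le\operatorname{Re}\langle x-Sx,x\rangle\le\|\Psi x\|\,\|\Phi x\| .$$
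So $\|\Psi x\|\le\|\Phi x\|=\|G^{1/2}x\|$. Each of $\Phi$ and $\Psi$ is therefore a contraction times $G^{1/2}$, which gives $M$.

The Dyson series shows that $S^*$ arises in the same way from $C(1-t)$, which has the same Gramian. This gives the last inequality in (1). The claims for $S'$ follow from the spectral theorem and $\|G\|\le\beta$. ∎

The inequality $\|\Psi x\|\le\|\Phi x\|$ holds on any time interval, so
$$\|x\|^2-\|U(t)x\|^2\le2\int_0^t\|B(r)^*T_0(r)x\|^2dr. \tag{2}$$
From (1) we also have
$$I-T^*T\ge c_0G,\qquad I-TT^*\ge c_0WGW^*. \tag{3}$$

**Proof of B(a).** Let $\|x\|=1$ and $z=\langle Tx,x\rangle$. Both $\|Tx\|$ and $\|T^*x\|$ are at least $|z|$. By (1) and (3),
$$|z-\langle Wx,x\rangle|\le\|G^{1/2}x\|\,\|G^{1/2}W^*x\|\le c_0^{-1}(1-|z|^2)\le L(1-|z|).$$
Since $\langle Wx,x\rangle\in\operatorname{co}E$, we get $z\in\overline{\Omega_L}$. ∎

**Proof of B(b).** Let $|\lambda|>1$, $R=(\lambda-T)^{-1}$ and $u=Rf$. Then $\|Tu\|\ge\|u\|-\|f\|$, so
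$$c_0\|G^{1/2}u\|^2\le\|u\|^2-\|Tu\|^2\le2\|u\|\,\|f\|.$$
The same argument applies to $T^*$. Therefore
$$\|G^{1/2}R\|^2\le2c_0^{-1}\|R\|,\qquad\|RWG^{1/2}\|^2\le2c_0^{-1}\|R\|. \tag{4}$$
Estimates of this kind are familiar in the autonomous case; see [CPSST].

The bounds (4) also hold for $R'=(\lambda-WS')^{-1}$. The resolvent identity
$$R-R'=RWG^{1/2}(M'-M)G^{1/2}R'$$
gives $\|R-R'\|\le4c_0^{-1}(\|R\|\,\|R'\|)^{1/2}$. Hence $\|R\|\asymp\|R'\|$. Since
$$\lambda-WS'=\lambda(I+G-\lambda^{-1}W)(I+G)^{-1},$$
we obtain $s(\lambda-T)\asymp s(I+G-\lambda^{-1}W)$ for $1<|\lambda|\le2$. The function $s$ is the distance to the set of non-invertible operators, so it is $1$-Lipschitz. We may therefore let $\lambda\to e^{i\theta}$.

For a unit vector $u$, the number $1-e^{-i\theta}\langle Wu,u\rangle$ has non-negative real part. Thus
$$|\langle(I+G-e^{-i\theta}W)u,u\rangle|\ge|e^{i\theta}-\langle Wu,u\rangle|\ge\operatorname{dist}(e^{i\theta},\operatorname{co}E).$$
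This bounds both the operator and its adjoint from below, and gives the bound on $\kappa$. ∎

**Proof of B(c).** We use a Parseval argument in the spirit of [BT]. Denote the integral in the statement by $\nu_k(t)$.

Let $n\ge1$, $r=1+1/n$ and $R_\theta=(re^{i\theta}-T)^{-1}$. The number $\|R_\theta\|^{-1}$ is at least $1/n$, and also at least $s(e^{i\theta}-T)-1/n$. By B(b),
$$\|R_\theta\|\lesssim \frac n{1+n\kappa(\theta)}.$$
Since $\|T^jx\|$ is non-increasing, Parseval's identity gives
$$n^{2k-1}\|T^nx\|^2\lesssim\sum_{j\ge0}\binom{j+k-1}{k-1}^2r^{-2j-2k}\|T^jx\|^2=\frac1{2\pi}\int_0^{2\pi}\|R_\theta^kx\|^2d\theta .$$
For $x=WG^{1/2}v$, (4) gives $\|R_\theta^kx\|^2\lesssim\|R_\theta\|^{2k-1}\|v\|^2$. Hence
$$\|T^nWG^{1/2}\|^2\lesssim\nu_{2k-1}(n)\le\nu_k(n). \tag{5}$$

Next, use $W-T=WG^{1/2}MG^{1/2}$ and telescope $T^{j+1}-W^{j+1}$. This gives
$$T^{n+j+1}W^{-j}G^{1/2}=T^nWG^{1/2}-\sum_{i=0}^jT^{n+i}WG^{1/2}MG^{1/2}W^{-i}G^{1/2}.$$
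It follows that
$$\|T^{n+m}G_m^{1/2}\|^2\le\sum_{j<m}\|T^{n+m}W^{-j}G^{1/2}\|^2\le m(1+m\beta)^2\|T^nWG^{1/2}\|^2 .$$
For $t\ge m+1$ take $n=\lfloor t\rfloor-m$, and note that $\nu_k(n)\le(m+2)^k\nu_k(t)$. For $t\le m+1$ the estimate is trivial, because $\kappa\le2+\beta$.

If $\kappa>0$ almost everywhere, then $\nu_k(t)\to0$. The spaces $\operatorname{Ran}G_m^{1/2}$ span a dense subspace of $Z$, so $U(t)\to0$ strongly on $Z$. ∎

## 3. Proof of Theorem A(a) and (b)

Let $\tilde E=\{\theta\in\mathbb R:e^{i\theta}\in E\}$. For $\theta\in\mathbb R$, let $\theta_-\le\theta\le\theta_+$ be the nearest points of $\tilde E$ on either side. Put
$$\rho(\theta)=(\theta-\theta_-)(\theta_+-\theta).$$

**Lemma 2.** *$\rho(\theta)\le C\operatorname{dist}(e^{i\theta},\operatorname{co}E)$, with $C$ absolute.*

*Proof.* Let $p=\theta-\theta_-$ and $q=\theta_+-\theta$. A point of $\operatorname{co}E$ has the form $\int e^{i(\theta+y)}d\nu(y)$, where $\nu$ is a probability measure on $[-\pi,\pi]\setminus(-p,q)$. Let $d$ be its distance from $e^{i\theta}$. Then
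$$\int(1-\cos y)\,d\nu\le d,\qquad\Big|\int\sin y\,d\nu\Big|\le d.$$
On $[-\pi,\pi]$ we have $y^2\lesssim1-\cos y$ and $|y-\sin y|\le y^2$. So $\int y^2d\nu+|\int y\,d\nu|\lesssim d$. Integrating $(y+p)(y-q)\ge0$ gives
$$pq\le\int y^2d\nu+2\pi\Big|\int y\,d\nu\Big|\lesssim d.\qquad∎$$

On a gap of length $\ell$, at distance $r$ from the nearer endpoint, we have $\ell r/2\le\rho\le\ell r$. So the integral of $(1+t\rho)^{-2}$ over the gap is at most $\min\{\ell,4/(t\ell)\}$. The part of the gap where $\rho\le h$ has length at least $\min\{\ell,h/\ell\}$. Summing over the gaps and adding $E$ gives
$$\int_0^{2\pi}\frac{d\theta}{(1+t\rho)^2}\le5\,\omega_E(t),\qquad|\{\theta\in[0,2\pi]:\rho(\theta)\le h\}|\ge\omega_E(1/h). \tag{6}$$

By Lemma 2 and B(b), $\kappa\gtrsim\rho$. Now A(a) and A(b) follow from B(c) with $k=2$. ∎

## 4. Superpolynomial convergence

We use standard facts about a Riemann map $\psi$ of $\mathbb D$ onto a bounded convex domain [Po].

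- It extends to a Hölder continuous homeomorphism of the closures.
- Harmonic measure and arc length have the same null sets (F. and M. Riesz).
- Harmonic measure is at most a constant times arc length, because $|\psi'|\ge|\psi'(0)|/4$.

Lemma 2 and the definition of $\Omega_L$ give
$$\rho(\theta)\le C(L+1)(1-|z|)\qquad\text{for }z=|z|e^{i\theta}\in\overline{\Omega_L}. \tag{7}$$

**Proposition 3.** *Condition* (H) *implies $|E|=0$. Every Beurling–Carleson set satisfies* (H)*. The set $\{1\}\cup\{e^{i/\log\log k}:k\ge16\}$ does not.*

*Proof.* (H) forces $\mu_L(E)=0$, and hence $|E|=0$.

The curve $\partial\Omega_L$ is a Lipschitz radial graph, so $d\mu_L\lesssim d\theta$. The integral of $\log(1/\rho)$ over a gap of length $\ell$ is $2\ell\log(1/\ell)+2\ell$. Together with (7), this proves the second claim.

For the third, let $\theta_k=1/\log\log k$ and consider the arc of $\partial\Omega_L$ on which $0\le\arg z\le\theta_k$. Its harmonic measure is $\gtrsim\theta_k^{1/\alpha}$, where $\alpha$ is a Hölder exponent of $\psi$. The gaps in this range have length at most $1/k$, and their chords lie in $\overline{\Omega_L}$. So $1-|z|\le1/k$ on the arc. The integral in (H) is therefore $\gtrsim\theta_k^{1/\alpha}\log k$ for every $k$, and hence infinite. ∎

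**Proof of Theorem A(c).** Using the numerical range to obtain a functional calculus goes back to Delyon and Delyon [DD]; see also [BS]. We need three published results.

1. (Crouzeix [Cr].) If the numerical range of $F$ lies in a compact convex set $K$, then $\|p(F)\|\le11.08\sup_K\|p\|$ for all matrix-valued polynomials $p$.
2. (Paulsen [Pa].) A completely polynomially bounded operator is similar to a contraction.
3. ([SF, Theorem III.2.1 and Proposition III.3.1].) A completely non-unitary contraction $\Gamma$ has a contractive $H^\infty$ functional calculus, and $f(\Gamma)$ has dense range if $f$ is outer.

By Proposition 3 and A(b), $Z=\{x:T^nx\to0\}$. So $Z$ is $T$-invariant. It suffices to find a dense subspace of $Z$ on which $\|T^nx\|=O(n^{-k})$ for all $k$.

Take $L$ as in B(a), and let $\psi:\mathbb D\to\Omega_L$ be conformal with $\psi(0)=0$. By result 1 and Mergelyan's theorem, the map
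$$f\mapsto(f\circ\psi^{-1})(T|_Z)$$
is a completely bounded unital homomorphism of the disc algebra. It sends $\psi$ to $T|_Z$. By result 2, $T|_Z$ is similar to $\psi(\Gamma)$ for a contraction $\Gamma$. Write $\Gamma=\Gamma_u\oplus\Gamma_c$, with $\Gamma_u$ unitary and $\Gamma_c$ completely non-unitary.

The operator $\psi(\Gamma_u)$ is normal and its powers tend strongly to $0$. Its spectral subspaces for the discs $\{|z|\le r\}$, $r<1$, therefore have dense union. On each of them the decay is exponential.

For $\Gamma_c$, note that (H) says that $h=-\log(1-|\psi|)$ belongs to $L^1(\mathbb T)$. By the de la Vallée Poussin lemma there is a function $\phi\ge0$ with $\phi(s)/s\to\infty$ and $\phi\circ h\in L^1$. Let $f$ be the outer function with $|f|=e^{-\phi\circ h}$ on $\mathbb T$. Then $|f|\le C_k(1-|\psi|)^k$ on $\mathbb T$ for every $k$. Hence
$$\|\psi(\Gamma_c)^nf(\Gamma_c)\|\le C_k\sup_{0\le r\le1}r^n(1-r)^k=O(n^{-k}).$$
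By result 3, $f(\Gamma_c)$ has dense range. ∎

## 5. Sharpness: proof of Theorem A(a′), (b′) and (c′)

The following lemma realises a model operator as a quotient of a system whose undamped frequencies lie in $\tilde E$.

**Lemma 4.** *Let $y$ be a bounded real measurable function on a finite measure space $\Sigma$. Let $\mathcal L\subset L^2(\Sigma)$ be a closed subspace, and let $H_1$ be the compression to $\mathcal L$ of multiplication by $y$. Suppose $Q\ge0$ is bounded and injective on $\mathcal L$ and that, for some $N>0$,*
$$\|yf-H_1f\|^2+\int_\Sigma\rho(y)|f|^2\le N\langle Qf,f\rangle\qquad(f\in\mathcal L). \tag{8}$$
*Then there are a Hilbert space $X=\mathcal L\oplus\mathcal L^\perp$ and bounded self-adjoint operators $H,D$ on it with*
$$\sigma(H)\subset\tilde E,\qquad\|H\|\le\|y\|_\infty+2\pi,\qquad\tfrac13Q\oplus\tfrac12N\le D\le\tfrac53Q\oplus\tfrac72N .$$
*The system with $A_0=iH$ and $B=D^{1/2}$ has $\ker G=\{0\}$, and*
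$$\Pi U(t)=e^{t(iH_1-Q)}\Pi,$$
*where $\Pi$ is the orthogonal projection onto $\mathcal L$.*

*Proof.* Write $y=py_-+(1-p)y_+$ with $p$ measurable and $0\le p\le1$. Then
$$py_-^2+(1-p)y_+^2=y^2+\rho(y).$$
Let $X=L^2(\Sigma)\oplus L^2(\Sigma)$ and $H=y_-\oplus y_+$. Embed $\mathcal L$ isometrically in $X$ by $f\mapsto(\sqrt p\,f,\sqrt{1-p}\,f)$. With respect to $\mathcal L\oplus\mathcal L^\perp$,
$$H=\begin{pmatrix}H_1&K^*\\K&H_2\end{pmatrix},\qquad\|Kf\|^2=\|yf\|^2+\int\rho(y)|f|^2-\|H_1f\|^2\le N\langle Qf,f\rangle .$$
Define
$$D=\begin{pmatrix}Q&iK^*\\-iK&2N\end{pmatrix},\qquad\text{so that}\qquad iH-D=\begin{pmatrix}iH_1-Q&0\\2iK&iH_2-2N\end{pmatrix}.$$
The triangular form gives the intertwining relation. The bounds on $D$ follow from
$$2|\langle Kf,g\rangle|\le\tfrac23\langle Qf,f\rangle+\tfrac32N\|g\|^2 .$$
In particular $D$ is injective, and hence so is $G$. ∎

The system required in Theorem A is the orthogonal direct sum of the systems built below. Their operators $A_0$ and $B$ are uniformly bounded, and each has $\sigma(W)\subset E$ and $\ker G=\{0\}$. To obtain $\sigma(W)=E$, add one summand with $B=I$ and $A_0=\operatorname{diag}(i\theta_j)$, where $(\theta_j)$ is dense in $\tilde E\cap[0,2\pi]$.

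For $h\ge0$ let $\Sigma_h=\{\theta\in[0,2\pi]:\rho(\theta)\le h\}$, with Lebesgue measure, and let $y(\theta)=\theta$. On $L^2(\Sigma_h)$ put $Q_0f=\frac1{8\pi}\langle f,\mathbb 1\rangle\mathbb 1$. By (2) and Plancherel's theorem,
$$\|f\|^2-\|e^{t(iy-Q_0)}f\|^2\le\frac1{4\pi}\int_{\mathbb R}|\langle e^{iry}f,\mathbb 1\rangle|^2dr=\tfrac12\|f\|^2. \tag{9}$$

**Proof of (b′).** If $|E|>0$, take $X=L^2(\Sigma_0)$, $A_0=iy$ and $B=Q_0^{1/2}$. If $Gf=0$, the entire function $r\mapsto\langle e^{iry}f,\mathbb 1\rangle$ vanishes on $(0,1)$, so $f=0$. By (9), no non-zero solution tends to $0$. ∎

**Proof of (a′).** For each $h=2^{-j}$, $j\ge0$, apply Lemma 4 with $\mathcal L=L^2(\Sigma_h)$, $Q=h+Q_0$ and $N=1$.

Let $f_0=\mathbb 1/\|\mathbb 1\|$. Since $\|H\|\le4\pi$, we have $|\langle e^{irH}f_0,f_0\rangle|\ge1/2$ for $0\le r\le1/(8\pi)$. Since $D\ge\frac13Q_0\oplus0$, it follows that $\langle Gf_0,f_0\rangle\gtrsim|\Sigma_h|$. By (9) and (6),
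$$\|U(t)G^{1/2}\|^2\ge\tfrac12e^{-2ht}\|\Pi G^{1/2}\|^2\ge\tfrac12e^{-2ht}\langle Gf_0,f_0\rangle\gtrsim e^{-2ht}\omega_E(1/h).$$
Given $t\ge1$, use the summand with $1/t\le h<2/t$. ∎

**Proof of (c′).** Suppose the integral in (H) diverges for some $L$. By compactness, there is $\zeta\in E$ such that it diverges over every neighbourhood of $\zeta$.

Let $\psi$ and $\psi_+$ be Riemann maps onto $\Omega_L$ and onto the convex domain $\Omega_L\cap\{\operatorname{Re}\bar\zeta z>1/2\}$, respectively. The map $\psi^{-1}\circ\psi_+$ sends an arc of $\mathbb T$ around $\psi_+^{-1}(\zeta)$ into $\mathbb T$. By Schwarz reflection it extends conformally across this arc, so it is bi-Lipschitz on a smaller arc. Therefore
$$\int_{\mathbb T}\log(1-|\psi_+|)=-\infty .$$

Write $\psi_+=e^\varphi$, with $\varphi=-q+iy$ in the disc algebra. Then $0\le q\le\log2$ and $q\asymp1-|\psi_+|$. By the last display and (7),
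$$\int_{\mathbb T}\log q=-\infty,\qquad\rho(y)\lesssim q .$$

Let $\mathcal L$ be the Hardy space $H^2\subset L^2(\mathbb T)$, and let $Q$ be the compression of multiplication by $q$. It is injective because $q>0$ on an arc. The operator $iH_1-Q$ is multiplication by $\varphi$.

For $f\in H^2$ we have $iyf=\varphi f+qf$ with $\varphi f\in H^2$. Hence
$$\|yf-H_1f\|^2\le\|qf\|^2\le\langle Qf,f\rangle .$$
So (8) holds and Lemma 4 applies.

Suppose that $\|U(t)x\|=O(t^{-\gamma})$ for the resulting system, and put $f=\Pi x$. Then $\int_{\mathbb T}e^{-2tq}|f|^2=O(t^{-2\gamma})$. Multiplying by $t^{\gamma-1}$ and integrating over $t>0$ gives
$$\int_{\mathbb T}q^{-\gamma}|f|^2<\infty .$$
If $f\neq0$, then $\log|f|\in L^1(\mathbb T)$ by Szegő's theorem. The inequality
$$0\le\gamma\log(1/q)\le q^{-\gamma}|f|^2-2\log|f|$$
would then make $\log q$ integrable, a contradiction. So $x\in\ker\Pi$.

This completes the proof of Theorem A. ∎

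## 6. Finite spectrum: proof of Theorem C

By Lagrange interpolation, each $W^j$ is a linear combination of $I,W,\dots,W^{m-1}$, with coefficients bounded independently of $j$. Hence
$$\|G^{1/2}W^jx\|\lesssim\|G_m^{1/2}x\|\qquad(j\in\mathbb Z). \tag{10}$$
In particular $Y=\ker G_m$, and we may assume $x\in Z$. Put $P_h=\mathbb 1_{(0,h]}(G_m)$.

Suppose $\|P_hx\|=O(h^\gamma)$. By A(a), $\|T^nG_m^{1/2}\|\lesssim n^{-1/2}$. Decompose the spectrum of $G_m$ dyadically above $h=1/n$. Since $\gamma<1/2$,
$$\|T^nx\|\lesssim\|P_hx\|+n^{-1/2}\sum_{i\ge0}(2^ih)^{-1/2}\|P_{2^{i+1}h}x\|\lesssim n^{-\gamma}.$$

Conversely, suppose $\|T^nx\|=O(n^{-\gamma})$. Telescoping with (1) gives
$$x=W^{-n}T^nx+\sum_{j<n}W^{-j}G^{1/2}MG^{1/2}T^jx .$$
By (10), $\|P_hW^{-j}G^{1/2}\|\lesssim h^{1/2}$. By (3) and the Cauchy–Schwarz inequality,
$$\sum_{N\le j<2N}\|G^{1/2}T^jx\|\lesssim N^{1/2}\|T^Nx\|\lesssim N^{1/2-\gamma}.$$
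Summing over dyadic $N<n$ gives $\|P_hx\|\lesssim n^{-\gamma}+h^{1/2}n^{1/2-\gamma}$. Now take $n=\lceil1/h\rceil$.

For the last assertion, let $X=\mathbb C^2$ and $A_0=0$. Let $B(t)^*=(1,\varepsilon)$ on $(0,\frac12)$ and $B(t)^*=(1,-\varepsilon)$ on $(\frac12,1)$. Then $G=\operatorname{diag}(1,\varepsilon^2)$. With $c=(1-e^{-1/2})^2$, multiplying the two matrix exponentials gives
$$T=\begin{pmatrix}e^{-1}&c\varepsilon\\-c\varepsilon&1\end{pmatrix}+O(\varepsilon^2).$$
So $T$ has an eigenvalue $1+O(\varepsilon^2)$ with left eigenvector $\big(-\frac{c\varepsilon}{1-e^{-1}}+O(\varepsilon^2),\,1\big)$. For small $\varepsilon$ it follows that $\|T^ne_1\|\gtrsim\varepsilon$ whenever $n\le\varepsilon^{-2}$.

Take the direct sum over $\varepsilon=2^{-j}$, $j\ge1$, and let $x=\bigoplus_jj^{-1}e_1$. Then $Gx=x$, so $P_hx=0$ for $h<1$. However, $\|T^nx\|\gtrsim n^{-1/2}/\log n$ for $n\ge2$. ∎

## 7. The switched string: proof of Theorem D

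**Characteristic coordinates.** Let $\mathbb S=\mathbb R/2\mathbb Z$. In the variable $s$, extend $u,v,z$ oddly and $b$ evenly to $\mathbb S$. The map $x\mapsto g=u'+v$ identifies $X$ with the mean-zero functions in $L^2(\mathbb S)$, and $\|g\|_2^2=2\|x\|^2$. Here $W=T_0(2)=I$ and $T=U(2)$.

The function $g(\xi,t)=(z_s+z_t)(\xi-t,t)$ represents $T_0(-t)U(t)x$. It satisfies
$$\partial_tg(\xi,t)=-\tfrac12b(\xi-t,t)\big(g(\xi,t)-g(2t-\xi,t)\big). \tag{11}$$

Since $b(s+1,t+1)=b(s,t)$, the formula $k(\xi,\eta)=b(\frac{\xi-\eta}2,\frac{\xi+\eta}2)$ defines a symmetric function on $\mathbb S^2$. Up to a null set it is the indicator of an open set. The substitution $\eta=2t-\xi$ gives
$$\int_0^2b(\xi-t,t)f(2t-\xi)\,dt=\int_{\mathbb S}k(\xi,\eta)f(\eta)\,d\eta$$
and
$$\langle Gx,x\rangle=\frac18\iint k(\xi,\eta)\,|g(\xi)-g(\eta)|^2\,d\xi\,d\eta .$$

Let $\Lambda=\mathbb S\setminus[\delta,1-\delta]$, an open arc. The time that ray $\xi$ spends in the damped region during one period is
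$$a(\xi)=\int_{\mathbb S}k(\xi,\eta)\,d\eta=2\min\{2\delta,\operatorname{dist}(\xi,[\delta,1-\delta])\}.$$

Of the two rays through a point of a damped rectangle, one stays in that rectangle for time at least $\delta$. Indeed, follow the ray that heads towards the wall, going forwards in time from the first half of the rectangle and backwards from the second half. Hence
$$k(\xi,\eta)\ne0\implies\max\{a(\xi),a(\eta)\}\ge\delta. \tag{12}$$

**Step 1: a Poincaré inequality.** On $L^2(\Lambda,a\,d\xi)$, the form $\frac12\iint k|g(\xi)-g(\eta)|^2$ is that of $I-\mathcal K$, where $\mathcal Kg=a^{-1}\int k(\cdot,\eta)g(\eta)\,d\eta$. By (12),
$$\iint\frac{k^2}{a(\xi)a(\eta)}\le\frac1\delta\iint k\Big(\frac1{a(\xi)}+\frac1{a(\eta)}\Big)\le\frac4\delta .$$
So $\mathcal K$ is Hilbert–Schmidt, and $I-\mathcal K$ is coercive on the orthogonal complement of its kernel.

A function in the kernel satisfies $g(\xi)=g(\eta)$ almost everywhere on an open set whose projection is $\Lambda$. It is therefore locally constant, and hence constant, on $\Lambda$. Thus
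$$\|a^{1/2}(g-c)\|_2\lesssim\|G^{1/2}g\|,\qquad c=\frac{\int ag}{\int a}.$$

In particular, $Y$ consists of the functions that are constant on $\Lambda$, and $Z$ of the mean-zero functions supported in $\Lambda$. The vector $x-Px$ corresponds to
$$g_0=\Big(g-\frac1{|\Lambda|}\int_\Lambda g\Big)\mathbb 1_\Lambda ,$$
which equals $w$ on $(0,1)\cap\Lambda$. Put $g_n=T^ng_0\in Z$.

Let $N(g)=\|g\|_1+\|a^{1/2}g\|_2$. For $g\in Z$ and $n\ge2$, split $\Lambda$ at the level $a=1/n$ and apply Cauchy–Schwarz on each part. This gives
$$\int_\Lambda|g-c|\lesssim(\log n)^{1/2}\|G^{1/2}g\|+n^{-1/2}\|g\|_2 .$$
Since $\int_\Lambda g=0$, the same bound holds for $|c|$, and hence for $N(g)$.

The proof of (5) used only (1), which is symmetric in $S$ and $S^*$. As $W=I$, it applies to $T^*$ and gives $\|G^{1/2}T^n\|\lesssim n^{-1/2}$. Consequently
$$N(g_n)\lesssim(n^{-1}\log n)^{1/2}\,\|g_{\lfloor n/2\rfloor}\|_2\qquad(n\ge2). \tag{13}$$

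**Step 2: one period.** We claim that, almost everywhere,
$$|Tg-e^{-a/2}g|\lesssim a^{1/2}N(g). \tag{14}$$
Let $F(\xi,t)=\exp(-\frac12\int_0^tb(\xi-r,r)\,dr)$ and
$$(\mathcal Vf)(\xi,t)=\frac12\int_0^t\frac{F(\xi,t)}{F(\xi,r)}\,b(\xi-r,r)\,f(2r-\xi,r)\,dr .$$
By (11), the remainder $f(\xi,t)=g(\xi,t)-F(\xi,t)g(\xi)$ equals $\sum_{j\ge1}\mathcal V^j(Fg)$.

For $t\le2$ the first term is bounded by $\frac12\int k(\xi,\eta)|g(\eta)|\,d\eta\le\frac12\|g\|_1$. Since $\mathcal V$ is a Volterra operator on bounded functions, $\|f\|_\infty\lesssim\|g\|_1$. The identity $f=\mathcal V(Fg)+\mathcal Vf$ now gives
$$|f(\xi,2)|\lesssim\int k(\xi,\eta)|g(\eta)|\,d\eta+a(\xi)\|g\|_1 .$$
If $a(\xi)\ge\delta$, this proves (14). If $a(\xi)<\delta$, then (12) and Cauchy–Schwarz bound the integral by $\delta^{-1/2}a(\xi)^{1/2}\|a^{1/2}g\|_2$, and (14) again follows.

**Step 3: iteration.** The formula for $a$ gives $\|a^{1/2}e^{-ja/2}\|_2\lesssim(1+j)^{-1}$. Telescoping with (14),
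$$d_n:=\|g_n-e^{-na/2}g_0\|_2\lesssim\sum_{j<n}\frac{N(g_j)}{n-j}.$$
By (13), for every $\sigma\ge0$,
$$\|g_n\|_2=O(n^{-\sigma})\implies d_n=O(n^{-\sigma'})\quad\text{for all }\sigma'<\min\{1,\sigma+\tfrac12\}. \tag{15}$$

Let $0<\gamma<1$. If $\|g_n\|_2=O(n^{-\gamma})$, then (15) gives $d_n=o(n^{-\gamma})$. If instead $\|e^{-na/2}g_0\|_2=O(n^{-\gamma})$, apply (15) first with $\sigma=0$ and then with $\sigma=\gamma/2$. Again $d_n=o(n^{-\gamma})$. Therefore
$$\|g_n\|_2=O(n^{-\gamma})\iff\int e^{-na}|g_0|^2=O(n^{-2\gamma})\iff\int_{\{a<2h\}}|g_0|^2=O(h^{2\gamma}).$$
This is the first assertion of Theorem D.

If $w$ is continuous at $\delta$ and $1-\delta$, then
$$2n\int e^{-na}|g_0|^2\longrightarrow|w(\delta)|^2+|w(1-\delta)|^2 .$$
The case $\gamma=1/2$ above gives $d_n=o(n^{-1/2})$. Since $\operatorname{err}_x(2n)^2=\frac12\|g_n\|_2^2$ and $\operatorname{err}_x$ is monotone, the stated limit follows. ∎

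**Scope.** The sharpness in Theorem A is over all systems with a given set $E$. A particular equation may decay faster, and Theorem B(c) can then give a better bound. The endpoint $\gamma=1/2$ in Theorem C and the range $\gamma\ge1$ in Theorem D are not decided here.

## References

[BL] O. Bouabdillah and C. Le Merdy, *Polygonal functional calculus for operators with finite peripheral spectrum*, arXiv:2203.05373.

[BS] C. Badea and D. Seifert, *Ritt operators and convergence in the method of alternating projections*, J. Approx. Theory 205 (2016); arXiv:1510.04560.

[BT] A. Borichev and Yu. Tomilov, *Optimal polynomial decay of functions and operator semigroups*, Math. Ann. 347 (2010), 455–478.

[CPSST] R. Chill, L. Paunonen, D. Seifert, R. Stahn and Yu. Tomilov, *Non-uniform stability of damped contraction semigroups*, Anal. PDE 16 (2023); arXiv:1911.04804.

[Cr] M. Crouzeix, *Numerical range and functional calculus in Hilbert space*, J. Funct. Anal. 244 (2007), 668–690.

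[DD] B. Delyon and F. Delyon, *Generalization of von Neumann's spectral sets and integral representation of operators*, Bull. Soc. Math. France 127 (1999), 25–41.

[Kl] P. Kleinhenz, *Sharp conditions for exponential and non-exponential uniform stabilization of the time-dependent damped wave equation*, arXiv:2309.15005.

[LLTT] J. Le Rousseau, G. Lebeau, P. Terpolilli and E. Trélat, *Geometric control condition for the wave equation with a time-dependent observation domain*, Anal. PDE 10 (2017), 983–1015.

[NS] A. C. S. Ng and D. Seifert, *Optimal rates of decay in the Katznelson–Tzafriri theorem for operators on Hilbert spaces*, J. Funct. Anal. 279 (2020).

[Pa] V. I. Paulsen, *Every completely polynomially bounded operator is similar to a contraction*, J. Funct. Anal. 55 (1984), 1–17.

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[PS] L. Paunonen and D. Seifert, *Asymptotics for periodic systems*, J. Differential Equations 266 (2019), no. 11; arXiv:1704.08081. Numbering refers to the arXiv version.

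[RZ] S. Reich and R. Zalas, *Polynomial estimates for the method of cyclic projections in Hilbert spaces*, arXiv:2205.13843.

[SF] B. Sz.-Nagy, C. Foias, H. Bercovici and L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
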